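\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\bI}{\mathbb I}
\newcommand{\bT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lec}{\lesssim}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[2]{\medskip\noindent\textbf{\textit{Step #1:}} #2\par\smallskip}
\renewcommand{\theenumi}{\roman{enumi}}

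\begin{document}

\title[A local quantitative form of Seregin's criterion]{A local quantitative form of Seregin's $L^3$ criterion for the Navier--Stokes equations, up to a curved slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound a solution of the three-dimensional Navier--Stokes equations near a point in terms of its local $L^3$ norm at finitely many times. If these norms are at most $M$ and the local energy is at most $E$, then $\exp(M^C)+2\log_2E$ dyadically separated times suffice. The point may lie in the interior or on a curved boundary with the Navier condition. A smooth force is allowed, and no norm of the pressure is used. We also show that the dependence on $E$ cannot be removed. Together these results settle a problem posed by Barker. As an application, the local $L^3$ norm tends to infinity at a singular point on a slip boundary, with an explicit rate at almost all time scales.
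\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to estimate a Navier--Stokes flow near a point when its local $L^3$ norm is known only at a sequence of times. The main result, Theorem \ref{thm:main}, does this both inside the fluid and at a curved wall along which the fluid slips.

Let $\Omega$ be $\R^3$ or a domain in $\R^3$ with $C^{2,1}$ boundary, and let $0\in\overline\Omega$. Put $B_r^+(x)=B_r(x)\cap\Omega$ and $B_r^+=B_r^+(0)$. In $B_1^+\times(-1,0)$ we study
\begin{equation}\tag{NS}\label{NS}
\pd_tu-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \div u=0,
\end{equation}
with the Navier boundary condition
\begin{equation}\label{BC}
u\cdot n=0,\qquad [2(\DD u)n]_{tan}+\alpha u=0\qquad\text{on }B_1\cap\pd\Omega .
\end{equation}
Here $n$ is the outer unit normal and $\DD u$ is the symmetric gradient. The friction coefficient $\alpha$ is a bounded function on $\pd\Omega$, and $f$ is smooth on $\overline B_1\times[-1,0]$. Condition \eqref{BC} is void when $B_1\subset\Omega$. Constants depend only on $\Omega$, $\|\alpha\|_\infty$ and $\sup_t\|f(t)\|_{C^3}$.

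We call $u$ a \emph{strong solution on} an interval $I\subset[-1,0]$ if \eqref{NS} and \eqref{BC} hold with
\[
u,\ \nabla u,\ \nabla^2u,\ \pd_tu,\ p,\ \nabla p\in L^6(B_1^+\times I')\quad\text{for every compact }I'\subset I .
\]
Then $u$ and $\nabla u$ are continuous up to $B_1\cap\pd\Omega$. This assumption is only qualitative. The background quantity that enters our estimates is a number $E\ge1$ with
\begin{equation}\label{energy}
\sup_{t\in I}\int_{B_1^+}|u|^2dx+\int_I\int_{B_1^+}|\nabla u|^2dx\,dt\le E .
\end{equation}

Let us review what is known. Escauriaza--Seregin--\v Sver\'ak \cite{ESS} proved that solutions bounded in $L^\infty_tL^3_x$ are regular. Seregin \cite{Se12} showed that in $\R^3$ a bound along one sequence of times $t_n\uparrow0$ already prevents blow-up at time $0$. The first theorem was extended to no-slip boundaries in \cite{Se05,MS}. The second was localized, in the interior and at no-slip boundaries, by Albritton--Barker \cite{AB}. All these proofs argue by contradiction and give no explicit bound.

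Tao \cite{Tao} obtained the first explicit estimate, of size $\exp\exp\exp(M^C)$, for solutions bounded by $M$ in $L^\infty_tL^3_x(\R^3)$. Palasek \cite{Pa} removed one exponential for axisymmetric solutions and for certain weighted norms. Barker--Prange \cite{BP} quantified Seregin's theorem in $\R^3$. They need the global $L^3$ norm at a number of times which is triple exponential in a power of $M$. Barker \cite{Ba} localized Tao's estimate in the interior, assuming a pressure bound and the $L^3$ bound at \emph{all} times. Forces are treated by Barker--Popkin \cite{BPo}.

A local and quantitative form of Seregin's theorem was left open. The difficulty is that a bound at isolated times does not give the scale-invariant Morrey bounds on which the localization in \cite{Ba} rests. The following question is stated in \cite[Section 1.3]{Ba}.

\medskip\noindent\textbf{Problem} (Barker). \emph{Let $u$ be a smooth finite-energy solution in $\R^3\times(-1,0)$ with $f=0$. Suppose $\sup_n\|u(t_n)\|_{L^3(B_\delta)}=M$ for some $t_n\uparrow0$. Is there a function $F$ such that $|u(0,0)|\le F((t_n),M,\delta)$?}
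\medskip

We show that the answer is negative if the question is read literally. It is positive, with an explicit $F$, once $F$ may also depend on the local energy.

Our starting point is the work of Chen--Liang--Tsai \cite{CLT} on the Stokes system. They prove that under \eqref{BC} the velocity gradient near a curved boundary can be estimated with no information on the pressure. Our first theorem is a nonlinear and scale-invariant form of this principle. Set
\[
\cE(x,r,I)=\frac1r\sup_{t\in I}\int_{B_r^+(x)}|u|^2+\frac1r\int_I\int_{B_r^+(x)}|\nabla u|^2+r^4 .
\]
The last term accounts for the force.

\begin{thm}[Local smoothing without pressure]\label{thm:loc}
There are $r_0,c,C>0$ with the following properties. Let $u$ be a strong solution on $I=[s,t]$, and let $\tau=t-s>0$, $x\in\overline\Omega\cap\overline B_{3/4}$ and $0<\rho\le R\le r_0$. Put
\[
m(\rho,R)=\sup_{\rho\le r\le R}\frac1r\int_{B_r^+(x)}|u(\cdot,s)|^2 .
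\]
\begin{enumerate}
\item If $\tau=R^2$ and $\cE(x,R,I)\le c$, then $|u(x,t)|^2\le CR^{-2}\cE(x,R,I)$.
\item If $\sqrt\tau\,(1+m(\rho,R))\le c\rho$ and $\sqrt\tau\,\cE(x,R,I)\le cR$, then
\[
\cE(x,\rho,I)\le C\,m(\rho,R)+C\frac\rho R\,\cE(x,R,I).
\]
\item If $\sqrt\tau\le R$ and $\mu:=m(\sqrt\tau,R)+\frac{\sqrt\tau}R(1+\cE(x,R,I))\le c$, then $|u(x,t)|^2\le C\mu/\tau$.
\end{enumerate}
\end{thm}

\emph{Comments on Theorem \ref{thm:loc}}:
\begin{enumerate}
\item In the interior, criteria of type (i) without pressure go back to Wolf \cite{Wo}. Smoothing of type (iii) was discovered by Jia--\v Sver\'ak \cite{JS}. The approach through scaled energies is due to Kang--Miura--Tsai \cite{KMT}, and Kwon \cite{Kw} removed the pressure from it.
\item At a flat no-slip boundary, local smoothing with a pressure bound is proved in \cite{ABP}. Smallness criteria for suitable weak solutions near a curved slip boundary are given in \cite{BKK}.
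\end{enumerate}

\begin{thm}[Regularity from finitely many time slices]\label{thm:main}
There is $C$ with the following property. Let $M\ge2$, $E\ge1$, and let $-1<t_1<\dots<t_N<0$ satisfy $|t_{n+1}|\le|t_n|/2$, where
\begin{equation}\label{N}
N\ge\exp(M^C)+2\log_2E .
\end{equation}
Let $u$ be a strong solution on $[t_1,0)$ which satisfies \eqref{energy} and
\[
\|u(t_n)\|_{L^{3,\infty}(B_1^+)}\le M\quad(n<N),\qquad \|u(t_N)\|_{L^3(B_1^+)}\le M .
\]
Then
\[
|u|\le|t_N|^{-1/2}\qquad\text{in }B_{1/2}^+\times[t_N/2,0).
\]
\end{thm}

\emph{Comments on Theorem \ref{thm:main}}:
\begin{enumerate}
\item In Barker's problem, rescale $\delta$ to $1$ and pass to a subsequence with $|t_{n+1}|\le|t_n|/2$. The theorem then gives $F$ explicitly in terms of $(t_n)$, $M$, $\delta$ and the energy in $B_\delta$.
\item In its dependence on $M$, the count \eqref{N} is smaller by two exponentials than that of the global theorem in \cite{BP}.
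\item If the $L^3$ bound holds at all times in $(-1,0)$, dyadic times and a time translation give $|u|\le E\exp\exp(M^C)$ in $B_{1/2}^+\times(-\frac12,0)$, with a larger $C$. This has one exponential less than the bounds of \cite{Tao,Ba}.
\item We do not treat the no-slip condition. There the gradient estimate without pressure fails already for the Stokes system \cite{CK}.
\end{enumerate}

\begin{thm}[The energy cannot be omitted]\label{thm:ex}
Let $t_n\uparrow0$ be any strictly increasing sequence in $(-1,0)$, and let $K\ge1$. There is a smooth finite-energy solution of \eqref{NS} in $\R^3\times[-1,0]$, with $f=0$, such that
\[
\sup_n\|u(t_n)\|_{L^3(B_1)}\le1/K,\qquad |u(0,0)|\ge K .
\]
\end{thm}

We now describe the method. From \cite{CLT} we take the following scheme. Straighten the boundary in a way that preserves the divergence, and extend the velocity by even and odd reflection. Remove the pressure by taking a curl. Finally, move the worst perturbation term into a \emph{normal form} of the unknown, so that the other terms can be absorbed. For us the worst term carries a time derivative, and the normal form is the covariant velocity $\bA w$ in \eqref{model}. We combine this scheme with a variable-coefficient version of the harmonic corrector of \cite{Wo,Kw}. The result is a local energy inequality without pressure. It carries scale-invariant bounds forward from a single time slice, so no truncation of the solution is needed.

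Each good slice then forces a definite amount of $L^3$ mass at the final time, at the corresponding scale. We add these amounts as in \cite{Tao,BP}. Those papers transport vorticity through a wide annulus of regularity, and finding this annulus costs an exponential. We use instead a large ball which is almost free of vorticity but touches a point where the vorticity is not small. Such a ball exists with polynomial size, and it fits inside $\Omega$. This step is a quantitative counterpart of the backward uniqueness theorem in a half-space of \cite{ESS}.

As an application we describe the growth of the critical norm. A point $(x_0,0)$ is \emph{singular} if $u$ is unbounded in $B_r^+(x_0)\times(-r^2,0)$ for all small $r$.

\begin{thm}[Growth of the local $L^3$ norm]\label{thm:blow}
Let $u$ be a strong solution on $(-1,0)$ satisfying \eqref{energy}, with a singular point $(x_0,0)$, $x_0\in\overline\Omega\cap B_{1/2}$. Let $I_k=[-2^{-k},-2^{-k-1}]$ for $k\ge2$. Then for every $M\ge2$,
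\begin{equation}\label{count}
\#\Big\{k:\ \min_{t\in I_k}\|u(t)\|_{L^3(B_1^+)}\le M\Big\}\le2\exp(M^C)+4\log_2E .
\end{equation}
In particular $\|u(t)\|_{L^3(B_1^+)}\to\infty$ as $t\uparrow0$. Moreover, there is $c>0$ such that
\[
\|u(t)\|_{L^3(B_1^+)}\ge\big(\log\log|t|^{-1}\big)^c\qquad\text{for all }t\in I_k,
\]
with at most $O(\sqrt K)$ exceptional indices $k\le K$ as $K\to\infty$.
\end{thm}

\emph{Comments on Theorem \ref{thm:blow}}:
\begin{enumerate}
\item This is a consequence of Theorem \ref{thm:main}. Among the indices counted in \eqref{count}, take those of one parity and choose a minimizing time in each interval. These times are dyadically separated, so their number must violate \eqref{N}. This proves \eqref{count}. For the last assertion take $M=(\frac12\log K)^{1/C}$ and $c=1/(2C)$.
\item By scaling, $B_1^+$ may be replaced by any small neighborhood of $x_0$. For a flat boundary with $\alpha=0$, qualitative statements follow from the interior theory by reflection. For a curved slip boundary we know of no earlier proof even of the criterion of \cite{ESS}.
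\item Forces are relevant here because finite-time blow-up is now known for suitable smooth forces; see \cite{LR} and its references.
\end{enumerate}

Section \ref{sec2} fixes notation and reduces the boundary problem to an interior system. Theorems \ref{thm:loc}, \ref{thm:main} and \ref{thm:ex} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Section \ref{sec6} contains linear estimates and the Carleman argument.

\section{Notations and preliminaries}\label{sec2}

\subsection{Notations}
We write $X\lec Y$ for $X\le CY$. For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t]$, and let $Q_r=Q_r(0)$. The norms of $L^q(B_1)$ and $W^{k,q}(B_1)$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. We use $(\div(a\otimes b))_i=\sum_j\pd_j(a_ib_j)$ and $\omega=\curl u$. The signed distance to $\pd\Omega$, positive in $\Omega$, is $d$. If $\Omega=\R^3$, then $d\equiv\infty$.

We set $\|u\|_{L^{3,\infty}}=\sup_{\lambda>0}\lambda|\{|u|>\lambda\}|^{1/3}\le\|u\|_{L^3}$. For every measurable set $S$,
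\begin{equation}\label{weak}
\int_S|u|^2\le3\|u\|_{L^{3,\infty}(S)}^2|S|^{1/3}.
\end{equation}

\subsection{Boundary straightening and reflection}
Let $\ep_0$ be a small absolute constant, to be fixed in Section \ref{sec3}.

\begin{defn}
Let $\kappa\ge0$ and let $I$ be a compact interval. A continuous field $w$ on $\overline B_1\times I$, with $\nabla w\in L^\infty$ and $\pd_tw\in L^6$, is a \emph{$\kappa$-solution} if for some $p\in L^6$
\begin{equation}\label{model}
\pd_t(\bA w)-\Delta w+\div(\bK w\otimes w)+\nabla p=\div G+g+k,\qquad\div w=0
\end{equation}
in the sense of distributions. Here $\bA(y)$ and $\bK(y)$ are symmetric Lipschitz matrices, and
\begin{equation}\label{coef}
\begin{gathered}
|\bA-\bI|+|\bK-\bI|+|\nabla\bA|+|\nabla\bK|\le\ep_0,\\
|G|+|g|\le\ep_0(|\nabla w|+|w|+\kappa),\qquad |k|\le|w|^2 .
\end{gathered}
\end{equation}
\end{defn}

If $B_r(y_0)\subset B_1$, then $rw(y_0+ry,t_0+r^2t)$ is an $r^2\kappa$-solution. We call it a \emph{rescaling} of $w$.

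\begin{lem}\label{lem:flat}
There is $r_0>0$ with the following property. Let $u$ be a strong solution on a compact interval $I$, and let $x\in\overline\Omega\cap\overline B_{3/4}$. There is a field $w$ on $\overline B_{r_0}\times I$ such that $r_0w(r_0y,r_0^2t)$ is an $r_0^2$-solution and $|u(x,t)|\lec|w(0,t)|$. For $r\le r_0$ and $t\in I$,
\begin{equation}\label{compare}
\int_{B_{r/2}^+(x)}|u|^2\lec\int_{B_r}|w|^2\lec\int_{B_{2r}^+(x)}|u|^2 .
\end{equation}
The same comparison holds between $|u|^2+|\nabla u|^2$ and $|w|^2+|\nabla w|^2$.
\end{lem}

\begin{proof}
If $d(x)\ge r_0$, take $w=u(x+\cdot)$, $\bA=\bK=\bI$, $G=0$, $k=0$ and $g=f(x+\cdot)$.

Otherwise choose Cartesian coordinates centered at the boundary point nearest to $x$, in which $\Omega$ lies above the graph of a function $\gamma$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Let
\[
\Psi(y)=(y',\gamma(y'))-y_3\,n(y',\gamma(y')),\qquad J=\det\nabla\Psi,\qquad\bT=J^{-1}\nabla\Psi .
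\]
The map $\Psi$ is bounded in $C^{1,1}$ uniformly in $x$, and $\nabla\Psi(0)=\bI$. Also $x=\Psi(y_0)$ with $y_0=(0,0,d(x))$. On $B_{2r_0}\cap\{y_3\ge0\}$ define
\begin{equation}\label{piola}
u\circ\Psi=\bT w,\qquad\bK=\bT^T\bT,\qquad\bA=J\bK .
\end{equation}
Piola's identity gives $\div w=J(\div u)\circ\Psi=0$. The vector $\pd_3\Psi=-n$ is orthogonal to $\pd_1\Psi$ and $\pd_2\Psi$. Hence $w_3=0$ on $\{y_3=0\}$, and $\bA,\bK$ commute with $P=\operatorname{diag}(1,1,-1)$.

Let $\phi\in C_c^\infty(B_{2r_0})$ satisfy $\phi_3=0$ on $\{y_3=0\}$, and define $\Phi\circ\Psi=\bT\phi$. This field is Lipschitz and tangent to $\pd\Omega$. By \eqref{NS} and \eqref{BC}, for almost every $t$,
\[
\int_\Omega\big(\pd_tu\cdot\Phi+2\DD u:\nabla\Phi-u\cdot(u\cdot\nabla)\Phi-p\div\Phi-f\cdot\Phi\big)dx+\int_{\pd\Omega}\alpha u\cdot\Phi\,dS=0 .
\]
We change variables term by term. The time derivative gives $\int\bA\pd_tw\cdot\phi$, and the pressure gives $-\int(p\circ\Psi)\div\phi$. The convection term gives
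\[
-\int\bK w\cdot(w\cdot\nabla)\phi-\int\bT w\cdot(w\cdot\nabla\bT)\phi .
\]
The viscous term gives $\int2\DD w:\nabla\phi$ plus a bilinear expression whose integrand is bounded by
\[
Cr_0|\nabla w||\nabla\phi|+C\big(|w||\nabla\phi|+|\nabla w||\phi|+|w||\phi|\big).
\]
For some bounded matrix $\beta(y')$, the friction term equals
\[
\int_{y_3=0}\beta w\cdot\phi\,dy'=-\int_{y_3>0}(\beta\pd_3w\cdot\phi+\beta w\cdot\pd_3\phi)\,dy .
\]

Extend $w$ by $w(Py)=Pw(y)$, and extend $\bA$, $\bK$ and $p\circ\Psi$ evenly. Then $w,\bA,\bK$ remain Lipschitz in $y$, and $\div w=0$. For arbitrary $\phi\in C_c^\infty(B_{2r_0})$, use the test field $\phi+P\phi(P\,\cdot)$ above. Since $2\div\DD w=\Delta w$, we obtain \eqref{model} in $B_{2r_0}$ with
\[
|G|\lec r_0|\nabla w|+|w|,\qquad|g|\lec|\nabla w|+|w|+1,\qquad|k|\lec|w|^2 .
\]
Now translate $y_0$ to the origin. After scaling by $r_0$, \eqref{coef} holds with $\kappa=r_0^2$ if $r_0$ is small. The comparisons follow because $\nabla\Psi$ is close to $\bI$, $\nabla\bT$ is bounded, and the folding $y\mapsto(y',|y_3|)$ is at most two-to-one.
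\end{proof}

\section{Proof of Theorem \ref{thm:loc}}\label{sec3}

In the three lemmas of this section $w$ is a $\kappa$-solution. The implicit constants do not depend on $\ep_0$, provided it is small.

\subsection{Removing the pressure}

\begin{lem}\label{lem:dec}
In $B=B_{1/3}$ we can write $w=v+h$, where $\div v=\div h=0$, $\pd_tv\in L^2$, and
\begin{gather}
\|h(t)\|_{W^{1,6}(B)}\lec\|w(t)\|_2\quad\text{for every }t,\label{h}\\
\pd_t(\bA v)-\Delta v+\div(\bK w\otimes w)+\nabla\pi=f_0+f_1+k.\label{v}
\end{gather}
For almost every $t$, for $q\in\{2,6\}$ and for $\tilde q\in\{\frac32,6\}$,
\[
\|f_0\|_{L^\infty(B)}\lec\|\nabla w\|_2,\qquad\|f_1\|_{W^{-1,q}(B)}\lec\ep_0(\|w\|_{1,q}+\kappa),\qquad\|\pi\|_{L^{\tilde q}(B)}\lec\|w\|_{2\tilde q}^2 .
\]
\end{lem}

\begin{proof}
Let $\frac65\le q\le6$. Write \eqref{model} as
\begin{equation}\label{gradp}
\nabla p=\Delta w+R_1+R_2-\bA\pd_tw,
\end{equation}
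where $R_1=\div G+g$ and $R_2=k-\div(\bK w\otimes w)$. By \eqref{coef},
\[
\|R_1\|_{-1,q}\lec\ep_0(\|w\|_{1,q}+\kappa),\qquad\|R_2\|_{-1,q}\lec\|w\|_{2q}^2 .
\]

We use three operators that do not depend on time. First, the adjoint of the Bogovski\u\i\ operator \cite[Section III.3]{Ga} provides a bounded map $\cS:W^{-1,q}(B_1)\to L^q(B_1)$ such that $\cS\nabla\psi=\psi$ whenever $\psi$ has mean zero.

Next, $\cL=\div(\bA^{-1}\nabla\,\cdot\,)$ is a small perturbation of $\Delta$. It is therefore an isomorphism from $W^{2,q'}\cap W_0^{1,q'}(B_1)$ onto $L^{q'}(B_1)$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Define a bounded map $\cQ:W^{-1,q}\to L^q$ by
\[
\int(\cQ R)\,\cL\phi=-\langle R,\bA^{-1}\nabla(\chi\phi)\rangle,\qquad\phi\in W^{2,q'}\cap W_0^{1,q'} .
\]
Since $\div w=0$, we have $\cQ(\bA\pd_tw)=0$. For the same reason $\bA^{-1}$ can be replaced by $\bA^{-1}-\bI$ when $R=\Delta w$. Hence $\|\cQ\Delta w\|_q\lec\ep_0\|w\|_{1,q}$.

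Finally, $\Pi\psi=\chi\psi-\cQ\nabla\psi$ is bounded on $L^q$. For $\psi\in L^2$, the definition shows that $\Pi\psi$ is the $W_0^{1,2}$ solution of
\[
\cL\,\Pi\psi=2\div(\psi\bA^{-1}\nabla\chi)-\psi\cL\chi .
\]
The right side vanishes in $B_{1/2}$. Interior regularity for Lipschitz coefficients gives
\[
\|\Pi\psi\|_{W^{2,6}(B)}\lec\|\psi\|_2 .
\]

Normalize $p$ to have mean zero. In $B_{1/2}$ we have $p=\cQ\nabla p+\Pi\cS\nabla p$, and so by \eqref{gradp}
\[
p=(\cQ+\Pi\cS)(\Delta w+R_1+R_2)-\pd_t\,\Pi\cS(\bA w).
\]
Set $h=\bA^{-1}\nabla\Pi\cS(\bA w)$ and $v=w-h$. Then $\div h=0$ in $B$, and \eqref{h} holds. Equation \eqref{v} follows with
\[
\pi=(\cQ+\Pi\cS)R_2,\qquad f_0=-\nabla\Pi\cS\Delta w,\qquad
f_1=R_1+\Delta h-\nabla\big(\cQ\Delta w+(\cQ+\Pi\cS)R_1\big).
\]
Only $\Delta h$ remains to be estimated. From $\div h=0$ and $\curl(\bA h)=0$ we get $\Delta h=\curl\curl((\bA-\bI)h)$. Thus $\|\Delta h\|_{W^{-1,q}(B)}\lec\ep_0\|w\|_2$.
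\end{proof}

\subsection{Decay of the scaled energy}
Put
\[
e(r,I)=\frac1r\sup_I\int_{B_r}|w|^2+\frac1r\int_I\int_{B_r}|\nabla w|^2+\kappa^2r^4 .
\]
This quantity is invariant under rescaling.

\begin{lem}\label{lem:decay}
There are absolute constants $\theta\in(0,\frac14]$ and $\ep_1>0$ such that, for small $\ep_0$, the following holds with $e=e(1,I)$.
\begin{enumerate}
\item If $I=[-1,0]$ and $e\le\ep_1$, then $e(\theta,[-\theta^2,0])\le\theta e$.
\item If $I=[s,s+\tau]$ and $\sqrt\tau\,(1+e)\le\ep_1$, then $e(\theta,I)\le\theta e+C\|w(s)\|_2^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be smooth with spatial support in $B$. We test \eqref{v} with $\varphi v=\varphi w-\varphi h$. As $\bK$ is symmetric and $\div w=0$,
\[
\int\bK w\cdot(w\cdot\nabla)(\varphi w)=\frac12\int(w\cdot\nabla\varphi)\,\bK w\cdot w-\frac12\int\varphi\,(w\cdot\nabla\bK)w\cdot w .
\]
This is at most $C_\varphi\|w\|_3^3$. By Lemma \ref{lem:dec}, the same bound holds for $\int|w|^2|\nabla(\varphi h)|$, for $\int\pi v\cdot\nabla\varphi$ and for $\int\varphi k\cdot v$. We obtain
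\begin{equation}\label{lei}
\begin{split}
\frac d{dt}\int\varphi\,\bA v\cdot v+2\int\varphi|\nabla v|^2\le{}&\int(\pd_t\varphi+\Delta\varphi)|v|^2+C\|\nabla w\|_2\int\varphi|v|\\
&+C_\varphi\ep_0(\|w\|_{1,2}^2+\kappa^2)+C_\varphi\|w\|_3^3 .
\end{split}
\end{equation}
If $|I|\le1$, the inequality $\|w\|_3^2\lec\|w\|_2\|w\|_{1,2}$ gives $\int_I\|w\|_3^3\lec|I|^{1/4}e^{3/2}$. Moreover, by \eqref{h},
\begin{equation}\label{hsmall}
\frac1\theta\int_{B_\theta}|h|^2\lec\theta^2e,\qquad\frac1\theta\int_{B_\theta}|\nabla h|^2\lec\theta e .
\end{equation}

For (i) we use a backward heat kernel, as in \cite{CKN}:
\[
\varphi=\zeta\,(\theta^2-t)^{-3/2}\exp\Big(-\frac{|y|^2}{4(\theta^2-t)}\Big).
\]
Here the cut-off $\zeta$ equals $1$ on $Q_{1/4}$ and vanishes near the parabolic boundary of $B\times I$. Then $|\pd_t\varphi+\Delta\varphi|\lec1$, $\int\varphi\,dy\lec1$, and $\varphi\gtrsim\theta^{-3}$ on $Q_\theta$. By \eqref{lei}, the quantity $X=\sup_I\int\varphi|v|^2+\iint\varphi|\nabla v|^2$ satisfies
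\[
X\lec e+e^{1/2}X^{1/2}+C_\theta(\ep_0e+e^{3/2}).
\]
Together with \eqref{hsmall}, this gives
\[
e(\theta,[-\theta^2,0])\le C\theta^2e+C_\theta(\ep_0+e^{1/2})e .
\]

For (ii) take $\varphi$ independent of time and equal to $1$ on $B_{1/4}$. Then \eqref{lei} and \eqref{hsmall} give
\[
e(\theta,I)\le C\theta^2e+C\theta^{-1}\Big(\|w(s)\|_2^2+\big(\ep_0+\tau^{1/2}+\tau^{1/4}e^{1/2}\big)e\Big).
\]
Choose $\theta$ with $C\theta\le\frac12$, and then choose $\ep_0$ and $\ep_1$ small.
\end{proof}

\subsection{Gradient estimate}
The first part of the next proof is the vorticity argument of \cite{CLT}, carried out for \eqref{model}.

\begin{lem}\label{lem:grad}
If $I=[-1,0]$ and $|w|\le\mu\le1$, then
\[
\|\nabla w\|_{L^6(Q_{1/2})}+\|w(\cdot,0)\|_{C^{1/8}(B_{1/12})}\lec\mu+\kappa .
\]
\end{lem}

\begin{proof}
The normal form $\xi=\curl(\bA w)$ of the vorticity satisfies
\[
(\pd_t-\Delta)\xi=\curl(\div F+g+k),\qquad F=G+\nabla((\bI-\bA)w)-\bK w\otimes w .
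\]
Let $\zeta$ be a cut-off which equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. In the terms containing derivatives of $\zeta$, write $\xi$ as $\curl(\bA w)$. We find
\[
(\pd_t-\Delta)(\zeta\xi)=\sum_{|\beta|\le2}\pd_y^\beta F_\beta,\qquad|F_\beta|\lec(\ep_0|\nabla w|+\mu+\kappa)\mathbf 1_{Q_1}.
\]
Also $|\curl w-\xi|\lec\ep_0(|\nabla w|+|w|)$. Lemma \ref{lem:std}(i) and (iii) therefore give
\[
\|\nabla w\|_{L^6(Q_{1/4})}\lec\ep_0\|\nabla w\|_{L^6(Q_1)}+\mu+\kappa .
\]
Applying this to rescalings, we get for every $Q_r(z)\subset Q_1$
\[
r^{1/6}\|\nabla w\|_{L^6(Q_{r/4}(z))}\lec\ep_0r^{1/6}\|\nabla w\|_{L^6(Q_r(z))}+\mu+\kappa .
\]
Let $X$ be the supremum of $r^{1/6}\|\nabla w\|_{L^6(Q_r(z))}$ over all $Q_{2r}(z)\subset Q_1$. It is finite. Each such $Q_r(z)$ is covered by a bounded number of cylinders $Q_{r/16}(z')$ with $Q_{r/2}(z')\subset Q_1$. Hence $X\lec\ep_0X+\mu+\kappa$. For small $\ep_0$ the gradient bound follows.

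Now apply Lemma \ref{lem:dec} to the rescaling of $w$ from $Q_{1/2}$. By \eqref{v}, the function $(\pd_t-\Delta)(\bA v)$ is bounded in $L^6_tW^{-1,6}_y$ by $C(\mu+\kappa)$, and $|v|\lec\mu$. Lemma \ref{lem:std}(ii) gives the H\"older bound for $v$, and \eqref{h} gives it for $h$.
\end{proof}

We now fix $\ep_0$, and then $r_0$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:loc}]
(i) By Lemma \ref{lem:flat}, it suffices to prove that $|w(0,0)|^2\lec e$ for a $\kappa$-solution with small $e=e(1,[-1,0])$. Iterate Lemma \ref{lem:decay}(i) about any $z\in\overline Q_{1/2}$. This shows that the scaled energy of every $Q_r(z)$ with $r\le\frac12$ is at most $Ce$.

We use a standard point selection. Put $\varrho(y,t)=\frac12-\max(|y|,|t|^{1/2})$. Let $\lambda$ be the maximum of $\varrho|w|$ over $\overline Q_{1/2}$, attained at $z$. We may assume $\lambda>0$. Let $r=\frac12\min(\varrho(z),|w(z)|^{-1})$. On $Q_r(z)$ we have $\varrho\ge\varrho(z)/2$, so $|w|\le2|w(z)|$ there. The rescaling $\tilde w$ from $Q_r(z)$ is a $\tilde\kappa$-solution with
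\[
|\tilde w|\le\mu:=\min(\lambda,1),\qquad|\tilde w(0,0)|=\mu/2 .
\]
If $\mu\le\tilde\kappa$, then $\mu^2\lec e$. Otherwise Lemma \ref{lem:grad} shows that $|\tilde w(\cdot,0)|\ge\mu/4$ on a ball of fixed radius, and again $\mu^2\lec e$. For small $e$ it follows that $\lambda=\mu$. Thus $|w(0,0)|\le2\lambda\lec e^{1/2}$.

(ii) The claim is trivial for $\rho\ge R/4$. Otherwise let $w$ be given by Lemma \ref{lem:flat}, and let $e_j$ be its scaled energy on $B_{R_j}\times I$, where $R_j=\theta^jR/2$. Then $e_0\lec\cE(x,R,I)$. Write $m=m(\rho,R)$. Lemma \ref{lem:decay}(ii) and \eqref{compare} give
\[
e_{j+1}\le\theta e_j+C_1m\qquad\text{if }R_j\ge\rho\text{ and }\sqrt\tau\,(1+e_j)\le\ep_1R_j .
\]
By induction, $e_j\le\theta^je_0+2C_1m$ whenever $R_j\ge\rho$. Indeed, for small $c$ this bound and the two hypotheses imply the smallness condition needed for the next step. Choose $j$ with $R_{j+1}<2\rho\le R_j$ and use Lemma \ref{lem:flat} again.

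(iii) Let $c_1\le1$ be admissible in (i) and (ii), and put $\rho=2\sqrt\tau/c_1$. If $\mu$ is small enough, then $\rho\le R$ and (ii) applies. It gives $\cE(x,\sqrt\tau,I)\lec\cE(x,\rho,I)\lec\mu$. Now use (i) with radius $\sqrt\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

Replacing $M$ by a fixed power of itself, we may assume that $M$ exceeds any given constant. Implicit constants will not depend on $M$ or $E$. With $C_0$ from Lemma \ref{lem:carl}, set
\[
\sigma=M^{-36},\qquad L=M^{111},\qquad\delta=L^{-27},\qquad b=24C_0,\qquad\ell=b^{800\log M}\delta^{-3}.
\]
Note that $\ell$ is a fixed power of $M$.

\subsection{Consequences of one bounded slice}\label{sec:norm}
Let $x_0\in\overline\Omega\cap\overline B_{2/3}$. Let $u$ be a strong solution on $[t_0-T,t_0)$ satisfying \eqref{energy}, and suppose
\begin{equation}\label{slice}
T\le E^{-2}e^{-2\ell^2},\qquad\|u(t_0-T)\|_{L^{3,\infty}(B_1^+)}\le M .
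\end{equation}
In this subsection and the next, replace $u$ by $\sqrt T\,u(x_0+\sqrt Tx,t_0+Tt)$, and rescale $\Omega$, $d$, $f$ and $\cE$ accordingly. The slice is now at time $-1$. Theorem \ref{thm:loc} holds for centers $x\in\overline\Omega\cap B_{\ell^7}$ and radii up to $r_0/\sqrt T$. The boundary has curvature $O(\sqrt T)$. The force satisfies
\begin{equation}\label{force}
\sup_t\|f(t)\|_{C^3}\lec T^{3/2},\qquad|\curl f|\le CT^2\le e^{-3\ell^2}.
\end{equation}

We say that $x$ is \emph{$R$-quiet at time $s$} if
\[
\int_{B_R^+(x)}|u(\cdot,s)|^2\le M^2/R .
\]

\begin{lem}\label{lem:quiet}
Let $M^3\le R\le\ell^7$, and let all centers belong to $\overline\Omega\cap B_{\ell^7}$.
\begin{enumerate}
\item $\cE(x,R,[-1,0))\lec M^2$.
\item Any family of disjoint balls $B_R(x_i)$ whose centers are not $R$-quiet at time $-1$ has at most $CR^3$ members.
\item If $x$ is $R$-quiet at time $s\ge-1$, and $s+(M^3/(2R))^2\le t<0$, then
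\[
|u(x,t)|^2\lec M^2R^{-1}(t-s)^{-3/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Theorem \ref{thm:loc}(ii) with the radii $R$ and $r_0/\sqrt T$ on $[-1,t]$, and let $t\uparrow0$. By \eqref{weak} we have $m\lec M^2$. The scaled energy at the larger radius is $O(E)$, and $R\sqrt TE\le\ell^7e^{-\ell^2}$.

If the family in (ii) has $n$ members, then \eqref{weak} gives $nM^2/R\lec M^2(nR^3)^{1/3}$. Hence $n\lec R^3$.

For (iii), apply Theorem \ref{thm:loc}(iii). By (i) and $t-s\le1$, we have $\mu\lec M^2R^{-1}(t-s)^{-1/2}\lec M^{-1}$.
\end{proof}

\subsection{Mass at the final time}

\begin{prop}\label{prop:mass}
In the setting of Section \ref{sec:norm}, suppose that $u$ is strong on $[-1,0]$ and $|u(0,0)|\ge1$. Then
\[
\int_{\Omega\cap\{1\le|x|\le\ell^6\}}|u(x,0)|^3dx\ge e^{-16\ell^2}.
\]
\end{prop}

\begin{proof}
By continuity, Lemma \ref{lem:quiet} now holds up to $t=0$.

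\step{1}{A short interval of regularity.}
We claim that there is $s_*\in[-\frac23,-\frac12]$ such that
\begin{equation}\label{epoch}
|u(x,t)|^2\lec\frac1{M(t-s_*)}\qquad\text{for }x\in B_{2\ell^6}^+,\quad s_*<t\le s_*+3\sigma^2 .
\end{equation}
Consider the points of $\overline\Omega\cap B_{3\ell^6}$ which are not $M^3$-quiet at time $-1$. Choose a maximal $2M^3$-separated subset $\{x_i\}$ of them. It has $O(M^9)$ elements, by Lemma \ref{lem:quiet}(ii). By Lemma \ref{lem:quiet}(i), there is $s_*\in[-\frac23,-\frac12]$ with
\[
\sum_i\|u(s_*)\|^2_{W^{1,2}(B^+_{3M^3}(x_i))}\lec M^{14}.
\]
At quiet points $|u(\cdot,s_*)|\le1$, by Lemma \ref{lem:quiet}(iii). If $B_1^+(x)$ contains a point which is not quiet, then $B_4(x)\subset B_{3M^3}(x_i)$ for some $i$, and we use Sobolev's inequality. In either case
\[
\|u(s_*)\|^2_{L^6(B_1^+(x))}\lec M^{14}\qquad\text{for }x\in B_{2\ell^6}^+ .
\]
Apply Theorem \ref{thm:loc}(iii) with $s=s_*$ and $R=M^{-15}$. H\"older's inequality gives $m\lec M^{-1}$. Also $\cE(x,R,I)\le M^{18}\cE(x,M^3,I)\lec M^{20}$. Hence $\mu\lec M^{-1}+\sigma M^{35}\lec M^{-1}$, which proves \eqref{epoch}.

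\step{2}{Vorticity at a definite distance from the boundary.}
By Lemma \ref{lem:quiet}(i), choose $s_0\in[s_*+\sigma^2,s_*+2\sigma^2]$ such that
\begin{equation}\label{H1}
\|u(s_0)\|_{W^{1,2}(B_{L^3}^+)}\le CML^{3/2}\sigma^{-1}\le L^2 .
\end{equation}
Since $M^2L^{-1}\sigma^{-3}=M^{-1}$, Lemma \ref{lem:quiet}(iii) shows that
\begin{equation}\label{later}
|u(x,t)|^2\lec M^{-1}\quad\text{for }t\ge s_*+3\sigma^2,\quad\text{if $x$ is $L$-quiet at time }s_0 .
\end{equation}
In particular, the origin is not $L$-quiet at time $s_0$.

Define the compact set
\[
Z=\{x:\ |x|\le\ell^6,\ d(x)\ge\delta,\ |\omega(x,s_0)|\ge\delta\}.
\]
We claim that $Z$ meets $B_{L^3}$. Suppose it does not. The layer $B_{L^3}^+\cap\{d<\delta\}$ has volume $O(\delta L^6)$. So \eqref{H1} gives
\[
\|\omega(s_0)\|_{L^{6/5}(B_{L^3}^+)}\lec\delta L^{15/2}+(\delta L^6)^{1/3}L^2\lec L^{-5}.
\]
If $d(0)\ge L^3$, let $w=u$. Otherwise let $w$ be the reflected field of Lemma \ref{lem:flat}, in the present scaling. In that case $|\nabla\Psi-\bI|+|\nabla^2\Psi|\lec L^3\sqrt T$ on the region concerned. By \eqref{piola}, at corresponding points,
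\[
|\curl w|\lec|\omega|+L^3\sqrt T\,(|\nabla u|+|u|).
\]
In both cases $\div w=0$ and $\|\curl w(s_0)\|_{L^{6/5}(B_{L^3/2})}\lec L^{-5}$. Lemma \ref{lem:std}(iv) and Lemma \ref{lem:quiet}(i) give
\begin{equation}\label{dc}
\int_{B_L^+}|u(\cdot,s_0)|^2\lec L^{-10}+L^{-6}\cdot M^2L^3 .
\end{equation}
Thus the origin is $L$-quiet at time $s_0$. This contradiction proves the claim. Fix $z\in Z\cap B_{L^3}$.

\step{3}{A large ball touching $Z$.}
If $d(0)\le\ell^6$, let $\nu=\nabla d(0)$. Otherwise let $\nu$ be any unit vector. The balls $B_{4\ell}(10i\ell\nu)$, for integers $1\le i\le\ell^4$, are disjoint and lie in $\Omega$. By Lemma \ref{lem:quiet}(ii), one of their centers $y$ is $4\ell$-quiet at time $-1$.

Every point of $B_{2\ell}(y)$ is then $2\ell$-quiet at that time. Hence $|u|\lec M\ell^{-1/2}$ in $B_{2\ell}(y)\times[-\frac34,0]$. By Lemma \ref{lem:serrin} with $r=\frac14$ and \eqref{force}, we have $|\omega(\cdot,s_0)|<\delta$ in $B_\ell(y)$.

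Let $z_0$ be a point of $Z$ nearest to $y$, and let $R_*=|z_0-y|$. We claim that
\begin{equation}\label{ball}
\ell\le R_*\le|y|+L^3\le11\ell^5,\qquad R_*+\delta/2\le d(y).
\end{equation}
Only the last inequality needs proof, and only when $d(0)\le\ell^6$. In that case $d(y)=d(0)+|y|$, and Taylor's formula gives $\delta\le d(z)\le d(0)+z\cdot\nu+CL^6\sqrt T$. Therefore
\[
R_*\le|y-z|\le|y|-z\cdot\nu+\frac{|z|^2}{2|y|}\le d(y)-\delta+CL^6\sqrt T+\frac{L^6}\ell\le d(y)-\frac\delta2 .
\]

Let $|x-y|<R_*-2L^3$. The ball $B_{L^3}(x)$ lies in $\{d\ge\delta\}\cap B_{\ell^6}$ and misses $Z$. So $|\omega(\cdot,s_0)|<\delta$ on it. The computation \eqref{dc}, centered at $x$ with $w=u$, shows that $x$ is $L$-quiet at time $s_0$.

Now define
\begin{align*}
U_0&=\overline B_{R_*+\delta/4}(y)\times[s_*+\sigma^2/6,\ s_*+3\sigma^2],\\
U_1&=\overline B_{R_*-3L^3}(y)\times[s_*+\sigma^2/6,\ 0].
\end{align*}
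By \eqref{epoch} and \eqref{later},
\begin{equation}\label{drift}
|u|\lec M^{-1/2}(t-s_*)^{-1/2}\qquad\text{on }U_0\cup U_1 .
\end{equation}
The same bound holds on every cylinder $Q_{\delta/4}(x,t)$ with $(x,t)\in U_0\cup U_1$. These cylinders lie in the fluid, by \eqref{ball}. Lemma \ref{lem:serrin} and the vorticity equation
\begin{equation}\label{vort}
(\pd_t-\Delta)\omega=\omega\cdot\nabla u-u\cdot\nabla\omega+\curl f
\end{equation}
give
\begin{equation}\label{derivs}
|\nabla u|\lec\delta^{-2},\qquad|\omega|+|\nabla\omega|+|\pd_t\omega|\le\delta^{-5}\qquad\text{on }U_0\cup U_1 .
\end{equation}

\step{4}{Transport of vorticity to the final time.}
Choose an integer $J\le800\log M$ and $q\in[1.1,1.2]$ such that $q^J(s_0-s_*)=-s_*$. Put
\[
s_j=s_*+q^j(s_0-s_*),\qquad\lambda_j^2=\tfrac{100}{99}(s_{j+1}-s_j),\qquad D_j=b^j\delta^{-3},\qquad\rho_j=D_j\lambda_j .
\]
Then $s_J=0$. For $j<J$ we have $\lambda_j\le1$, and
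\begin{equation}\label{param}
s_j-4\lambda_j^2-s_*\ge\frac{s_j-s_*}6\gtrsim\lambda_j^2,\qquad\rho_j\ge12L^3,\qquad\sum_{i<J}\rho_i\le\frac\ell{10}.
\end{equation}
Set $a_0=\delta^{-1}$ and $\eta_0=\delta/4$. For $j\ge1$ set $a_j=3D_{j-1}^2$ and $\eta_j=D_{j-1}/8$. The choice of $b$ ensures
\begin{equation}\label{hyp}
\eta_j\le D_j\le e^{a_j},\qquad D_j\eta_j\ge C_0a_j,\qquad\delta^{-5}\le e^{a_j}.
\end{equation}

We construct points $z_1,\dots,z_J$ such that
\begin{equation}\label{ind}
|\omega(z_j,s_j)|\ge e^{-a_j},\qquad\tfrac12\rho_{j-1}\le|z_{j-1}-y|-|z_j-y|\le\tfrac32\rho_{j-1}.
\end{equation}
The first inequality holds for $j=0$, because $z_0\in Z$. Suppose $z_0,\dots,z_j$ have been found, with $j<J$. By \eqref{ball} and \eqref{param}, $|z_j-y|\ge\ell/2\ge\rho_j$. Let $y_j$ be the point of the segment $[z_j,y]$ at distance $\rho_j$ from $z_j$. Consider
\[
W(x,t)=\omega(y_j+\lambda_jx,\ s_j+\lambda_j^2t),\qquad|x|\le D_j+\eta_j,\quad-4\le t\le\tfrac{99}{100}.
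\]
The spatial points involved are within distance $|z_j-y|+\eta_j\lambda_j$ of $y$. For $j=0$ the whole cylinder therefore lies in $U_0$. For $j\ge1$ we have $\eta_j\lambda_j\le\rho_{j-1}/4$ and $|z_j-y|\le R_*-\rho_{j-1}/2$, so it lies in $U_1$.

By \eqref{force} and \eqref{drift}--\eqref{param},
\[
|(\pd_t-\Delta)W|\le CM^{-1/2}|\nabla W|+C\delta^{-2}|W|+e^{-3\ell^2}.
\]
Recall that $\delta^{-3}\le D_j\le\ell$. Together with \eqref{derivs} and \eqref{hyp}, this verifies the hypotheses of Lemma \ref{lem:carl}. That lemma gives a point $z_{j+1}\in\overline B_{\rho_j/2}(y_j)$ with $|\omega(z_{j+1},s_{j+1})|\ge e^{-3D_j^2}$. Thus \eqref{ind} holds for $j+1$.

\step{5}{From vorticity to velocity.}
We have $|\omega(z_J,0)|\ge e^{-\ell^2}$ and $|z_J-y|\le R_*-6L^3$. By \eqref{ball}, $5L^3\le|z_J|\le21\ell^5$.

Let $r=e^{-2\ell^2}$. By \eqref{derivs}, there is a unit vector $\xi$ such that $\xi\cdot\omega(\cdot,0)\ge\frac12e^{-\ell^2}$ on $B_r(z_J)$. Integrate against a standard cut-off $\varphi$ on this ball:
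\[
r^3e^{-\ell^2}\lec\int\varphi\,\xi\cdot\omega(\cdot,0)=\int u(\cdot,0)\cdot\curl(\varphi\xi)\lec r\,\|u(\cdot,0)\|_{L^3(B_r(z_J))}.
\]
So this $L^3$ norm is at least $ce^{-5\ell^2}$, and the proposition follows.
\end{proof}

\subsection{Summation over the slices}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the original variables. Put
\[
n_0=\lceil1+2\log_2E+3\ell^2\rceil,\qquad n_1=N-\lceil12\log_2M\rceil,\qquad T_n=t_N-t_n .
\]
If $C$ in \eqref{N} is large, then $n_1-n_0\ge e^{17\ell^2}$. For $n\ge n_0$ we have $|t_n|\le2^{1-n}\le E^{-2}e^{-2\ell^2}$. For $n<N$ we have $|t_n|/2\le T_n\le|t_n|$ and $T_{n+1}\le T_n/2$.

Suppose $|u(x_0,t_N)|\ge T_{n_1}^{-1/2}$ for some $x_0\in\overline\Omega\cap\overline B_{2/3}$. For each $n_0\le n\le n_1$, Proposition \ref{prop:mass} applies with $t_0=t_N$ and $T=T_n$. It gives
\[
\int_{\Omega\cap\{\sqrt{T_n}\le|x-x_0|\le\ell^6\sqrt{T_n}\}}|u(x,t_N)|^3dx\ge e^{-16\ell^2}.
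\]
These sets lie in $B_1^+$, and each point belongs to at most $1+12\log_2\ell\le\ell$ of them. Summing, we get $e^{\ell^2}\le\ell M^3$, which is false. Therefore
\[
|u(\cdot,t_N)|^2\le T_{n_1}^{-1}\le2M^{-12}|t_N|^{-1}\qquad\text{on }B_{2/3}^+ .
\]

Finally fix $x_0\in B_{1/2}^+$, and rescale as in Section \ref{sec:norm} with $t_0=0$ and $T=|t_N|$. The last bound gives $\int_{B_{M^3}^+}|u(\cdot,-1)|^2\lec M^{-3}$. So the origin is $M^3$-quiet at time $-1$. By Lemma \ref{lem:quiet}(iii), $|u(0,t)|^2\le CM^{-1}\le1$ for $-\frac12\le t<0$. Undoing the scaling proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec5}

We first build a shear flow with the required behavior, and then approximate it by a solution of finite energy. Functions of $x_1$ are regarded as functions on $\R^3$.

\step{1}{A solution of the heat equation.}
Choose an even polynomial $P$ with $P(0)>K+1$ and $\|P\|_{L^3(B_1)}<1/(2K)$. Let $\vartheta_0=e^{t\pd_1^2}P$, a polynomial in $(x_1,t)$. Choose $n_0\ge2$ such that $\|\vartheta_0(t_n)\|_{L^3(B_1)}<1/(2K)$ for $n\ge n_0$.

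Let $\chi$ be a compactly supported function of Gevrey order $3/2$ which vanishes near $(-\infty,t_{n_0-1}]$ and equals $1$ near $[t_{n_0},0]$. Put $g=\chi\,\vartheta_0(0,\cdot)$. Then $|\hat g(\tau)|\lec e^{-c|\tau|^{2/3}}$, so Tychonoff's series
\[
\vartheta_1(x_1,t)=\sum_{k\ge0}g^{(k)}(t)\frac{x_1^{2k}}{(2k)!}=\frac1{2\pi}\int_\R\hat g(\tau)\cosh(x_1\sqrt{i\tau})\,e^{i\tau t}d\tau
\]
converges locally uniformly. It vanishes at the times $t_n$ with $n<n_0$, and it equals $\vartheta_0$ for $t_{n_0}\le t\le0$.

Suppose a finite measure on $[-1,1]\times[-1,0]$ annihilates $e^{-\xi^2t}\cos(\xi x_1)$ for all $\xi>0$. By analyticity it does so for all complex $\xi$. By the integral formula it then annihilates $\vartheta_1$. The Hahn--Banach theorem thus lets us approximate $\vartheta_1$ uniformly on this rectangle by real finite sums
\[
\vartheta=\sum_jc_je^{-\xi_j^2t}\cos(\xi_jx_1),\qquad\xi_j>0 .
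\]
Fix such a sum with $\vartheta(0,0)>K+\frac12$ and $\sup_n\|\vartheta(t_n)\|_{L^3(B_1)}\le3/(4K)$.

\step{2}{Truncation.}
Let $\Xi=\sum_jc_j\xi_j^{-1}e^{-\xi_j^2t}\sin(\xi_jx_1)$. Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For large $R$ set
\[
U=\curl\big(\zeta(x/R)\,\Xi\,e_2\big)=\zeta(x/R)\,\vartheta\,e_3+O(R^{-1}).
\]
From now on constants may depend on $\vartheta$, but not on $R$. The derivatives of the error term are also $O(R^{-1})$. The shear flow $\vartheta e_3$ solves the equations exactly. Hence $F=\pd_tU-\Delta U+U\cdot\nabla U$ is $O(R^{-1})$ and is supported in $B_{2R}$. In particular $\|F(t)\|_{L^6(\R^3)}\lec R^{-1/2}$.

Let $u$ be the smooth finite-energy solution with $f=0$ and $u(-1)=U(-1)\in C_c^\infty$. It persists as long as it remains bounded. With $\mathbb P$ the Leray projection, the Oseen kernel bounds give
\[
\|e^{t\Delta}\mathbb P\|_{L^6\to L^\infty}\lec t^{-1/4},\qquad\|e^{t\Delta}\mathbb P\div\|_{L^\infty\to L^\infty}\lec t^{-1/2}.
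\]
By Duhamel's formula, $X(t)=\|u(t)-U(t)\|_{L^\infty(\R^3)}$ satisfies
\[
X(t)\lec R^{-1/2}+\int_{-1}^t(t-s)^{-1/2}\big(X(s)+X(s)^2\big)ds .
\]
The singular Gronwall inequality gives $X\lec R^{-1/2}$ as long as $X\le1$ and $t\le0$. So for large $R$ the solution exists on $[-1,0]$ and obeys this bound there. Since $U=\vartheta e_3$ in $B_1$, the theorem follows by taking $R$ large.\qed

\section{Auxiliary lemmas}\label{sec6}

\begin{lem}\label{lem:std}
\begin{enumerate}
\item Let $U\in L^6(\R^3\times(-1,0))$ vanish near $t=-1$ and satisfy $(\pd_t-\Delta)U=\sum_{|\beta|\le2}\pd_x^\beta F_\beta$. Then $\|U\|_{L^6}\lec\sum\|F_\beta\|_{L^6}$.
\item If $(\pd_t-\Delta)U=F$ in $Q_1$, then
\[
\sup_{-1/4\le t\le0}\|U(t)\|_{C^{1/8}(B_{1/2})}\lec\|U\|_{L^6(Q_1)}+\|F\|_{L^6(-1,0;W^{-1,6}(B_1))}.
\]
\item If $\div w=0$ in $B_1$, then $\|\nabla w\|_{L^6(B_{1/2})}\lec\|\curl w\|_6+\|w\|_6$.
\item If $w\in W^{1,2}(B_R)$, $\div w=0$ and $\rho\le R/2$, then
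\[
\|w\|_{L^2(B_\rho)}\lec\|\curl w\|_{L^{6/5}(B_R)}+(\rho/R)^{3/2}\|w\|_{L^2(B_R)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Items (i)--(iii) are the classical Calder\'on--Zygmund and H\"older estimates for the heat operator and for $-\Delta w=\curl\curl w$. For (iv), let $w_1=\curl(-\Delta)^{-1}(\mathbf 1_{B_R}\curl w)$. The Hardy--Littlewood--Sobolev inequality bounds $\|w_1\|_{L^2(\R^3)}$ by the first term on the right. The field $w-w_1$ is harmonic in $B_R$, and the mean value property gives the result.
\end{proof}

The next lemma is a quantitative form of Serrin's interior regularity theorem \cite{Serrin}.

\begin{lem}\label{lem:serrin}
Let $u$ be a strong solution in a cylinder $Q_r(z)$ inside the fluid. Suppose $|u|+\sum_{j=0}^3r^{2+j}|\nabla^jf|\le\Lambda\le1/r$ there. Then $\omega$ and $\pd_t\omega$ have continuous spatial derivatives of every order, and
\[
|\nabla^ku(z)|\lec\Lambda r^{-k}\qquad\text{for }k\le3 .
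\]
\end{lem}

\begin{proof}
Scale to $r=1$. Then $u$ is a $\kappa$-solution with $\kappa=\Lambda/\ep_0$, and Lemma \ref{lem:grad} bounds $\nabla u$ locally in $L^6$ by $C\Lambda$. We have
\[
(\pd_t-\Delta)\omega=\curl(f-\omega\times u),\qquad-\Delta u=\curl\omega .
\]
Lemma \ref{lem:std}(ii) and the elliptic Schauder estimate give $\omega\in L^\infty_tC^{1/8}_x$ and $u\in L^\infty_tC^{1,1/8}_x$ locally. Each further use of the two equations gains one spatial derivative, on a smaller cylinder and with an arbitrarily small loss in the H\"older exponent. The bounds are linear in $\Lambda$ because $\Lambda\le1$. Continuity in time of the spatial derivatives follows by interpolation from that of $u$. The first equation then gives the assertion on $\pd_t\omega$.
\end{proof}

The last lemma rests on a Gaussian Carleman inequality of the kind used in \cite{ESS,Tao}. We derive it in self-similar variables with a convexified time weight, a standard device; see for instance \cite{KT}. The weight is chosen so that the point $x_*$ may lie very close to the lateral boundary.

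\begin{lem}\label{lem:carl}
There are absolute constants $c_0>0$ and $C_0\ge100$ with the following property. Let $a\ge1$, $0<\eta\le D\le e^a$ and $D\eta\ge C_0a$. Let $W\in C^1([-4,\frac{99}{100}];C^2(\overline B_{D+\eta}))$ be vector valued and satisfy
\[
|(\pd_t-\Delta)W|\le c_0(|\nabla W|+D|W|)+e^{-3D^2},\qquad|W|+|\nabla W|+|\pd_tW|\le e^a .
\]
If $|W(x_*,0)|\ge e^{-a}$ at some point with $|x_*|=D$, then
\[
m:=\max_{|x|\le D/2}\big|W(x,\tfrac{99}{100})\big|\ge e^{-3D^2}.
\]
\end{lem}

\begin{proof}
Note that $D^2\ge C_0a$. We use the time variable $\tau=1-t\in[\tau_0,5]$, where $\tau_0=\frac1{100}$, and the weight
\[
\Theta(x,\tau)=\frac{D^2-|x|^2-D^2(1-\sqrt\tau)^2}{4\tau}=\frac{D^2}{2\sqrt\tau}-\frac{D^2}4-\frac{|x|^2}{4\tau}\le5D^2 .
\]

\step{1}{The Carleman inequality.}
Let $V$ have compact spatial support and vanish near $\tau=5$. We claim that
\begin{equation}\label{carl}
\iint\big(|\nabla V|^2+D^2|V|^2\big)e^\Theta\lec\iint|(\pd_\tau+\Delta)V|^2e^\Theta+D^2\int_{\tau=\tau_0}|V|^2e^\Theta .
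\end{equation}
Set $\xi=x/\sqrt\tau$ and $s=\log\tau$. Then $\tau(\pd_\tau+\Delta)=\pd_s-\cO$, where $\cO=-\Delta_\xi+\frac12\xi\cdot\nabla_\xi$. In $L^2(e^{-|\xi|^2/4}d\xi)$ this operator is symmetric, and $\langle\cO Y,Y\rangle=\|\nabla_\xi Y\|^2$. Put
\[
\psi=\frac{D^2}8-\frac{D^2}4e^{-s/2},\qquad\lambda=\psi'=\frac{D^2}8e^{-s/2},\qquad Y=e^{-\psi}V .
\]
Then $\Theta=-2\psi-|\xi|^2/4$, and $F:=e^{-\psi}(\pd_s-\cO)V=\pd_sY-(\cO-\lambda)Y$. Expand the square and integrate the cross term by parts in $s$, using $\lambda'=-\lambda/2$:
\[
\int\|F\|^2ds=\int\Big(\|\pd_sY\|^2+\|(\cO-\lambda)Y\|^2+\frac\lambda2\|Y\|^2\Big)ds+\langle(\cO-\lambda)Y,Y\rangle\Big|_{\tau=\tau_0}.
\]
The boundary term is at least $-\lambda\|Y\|^2$. Moreover,
\[
\|\nabla_\xi Y\|^2\le\|(\cO-\lambda)Y\|^2+(\lambda+1)\|Y\|^2 .
\]
Since $\tau$ is comparable to $1$ and $\lambda$ to $D^2$, \eqref{carl} follows.

\step{2}{The cut-off.}
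Let $\Lambda=D\eta/100$, so that $1\le\Lambda\le D^2/100$. On the set $\{\Theta\ge-2\Lambda\}$ we have
\[
|x|^2+D^2(1-\sqrt\tau)^2\le D^2+8\Lambda\tau .
\]
This implies $\tau<4.8$, and then $|x|^2\le D^2+\frac25D\eta$. At $\tau=\tau_0$ it implies $|x|<D/2$.

Take $V=\zeta(\Theta/\Lambda)W$, where $\zeta$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. On our cylinder $|\nabla\Theta|^2+|\pd_\tau\Theta|+|\Delta\Theta|\lec D^2$. Hence, on the support of $V$,
\[
|(\pd_\tau+\Delta)V|\le c_0(|\nabla V|+D|V|)+e^{-3D^2}+CD^2e^a\,\mathbf 1_{\{\Theta\le-\Lambda\}}.
\]
For small $c_0$ the first term is absorbed in \eqref{carl}. The support has volume $O(D^3)$ and $D\le e^a$, so
\[
\iint|V|^2e^\Theta\lec e^{7a-\Lambda}+e^{3a+5D^2}m^2 .
\]

\step{3}{The lower bound.}
We have $\Theta(x_*,1)=0$. Consider the space-time ball of radius $e^{-2a}/4$ about $(x,\tau)=(x_*,1)$. It lies in our cylinder, because $\eta\ge e^{-a}$. On this ball $|W|\ge e^{-a}/2$ and $|\Theta|\lec1$. For large $C_0$ we thus have $V=W$ there. Consequently
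\[
e^{-10a}\lec e^{7a-\Lambda}+e^{3a+5D^2}m^2 .
\]
Since $\Lambda\ge C_0a/100$, the first term on the right is absorbed when $C_0$ is large. We are left with $m^2\gtrsim e^{-13a-5D^2}$. As $D^2\ge C_0a$, this gives $m^2\ge e^{-6D^2}$.
\end{proof}

\end{document}
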